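\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\tj}{t_{\mathrm{conj}}}
\newcommand{\tc}{t_{\mathrm{cut}}}

\title{A short proof that conjugate and cut times\\ are Lipschitz and semiconcave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a convex Hamilton--Jacobi equation with a Dirichlet condition, Castelpietra and Rifford proved that the conjugate and cut times are locally Lipschitz for $C^{2,1}$ data, and that the conjugate time is locally semiconcave for $C^{3,1}$ data. We obtain these results by applying Taylor's formula to explicit scalar functions. The argument for the cut time makes no use of conjugate points. It also shows that the cut time is locally semiconcave for $C^{3,1}$ data, which answers a question from their paper.
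\end{abstract}

\section{Introduction}

Let $n\ge2$ and $k\in\{2,3\}$. As in \cite{CR}, let $H(q,p)$ be a Hamiltonian on $\R^n\times\R^n$, locally of class $C^{k,1}$ and uniformly superlinear in $p$, with $H_{pp}$ positive definite and $H(q,0)<0$. Let $\Omega\subset\R^n$ be an open set with compact boundary $S$ of class $C^{k,1}$. The Lagrangian $L(q,v)=\max_p\{p\cdot v-H(q,p)\}$ is positive and of class $C^2$. The viscosity solution of $H(q,du)=0$ in $\Omega$, $u|_S=0$, studied in \cite{CR} is
\begin{equation}\label{u}
u(q)=\inf\Big\{\int_0^T L(\gamma,\dot\gamma)\,ds:\ T\ge0,\ \gamma\text{ Lipschitz},\ \gamma(0)\in S,\ \gamma(T)=q\Big\}.
\end{equation}
We allow all curves in $\R^n$. For $q\in\overline\Omega$ this gives the same value as curves in $\overline\Omega$, because the part of a curve before its last visit to $S$ can be discarded.

For $x\in S$, let $p_0(x)$ be the positive multiple of the inner normal with $H(x,p_0(x))=0$; it is the boundary value of $du$. The \emph{ray} from $x$ is the solution $\Phi(x,t)=(y(x,t),p(x,t))$ of
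\[
\dot y=H_p(y,p),\qquad \dot p=-H_q(y,p),\qquad \Phi(x,0)=(x,p_0(x)).
\]
We also call its projection $y(x,\cdot)$ a ray. The map $y$ is the exponential map of \cite{CR}. Let $\Sigma$ be the set of points of $\Omega$ where $u$ is not differentiable. Then $\tj(x)$ is the first $t>0$ at which $Dy(x,t)$ is singular, and $\tc(x)$ is the first $t>0$ at which $y(x,t)\in\overline\Sigma$. Each is $+\infty$ if there is no such time, and its \emph{domain} is the set where it is finite.

\begin{theorem}\label{main}
The functions $\tj$ and $\tc$ have open domains. On these domains both are locally Lipschitz if $k=2$, and both are locally semiconcave if $k=3$.
\end{theorem}

Here a function is locally semiconcave if, in small charts of $S$, it becomes concave after subtracting a multiple of $|x|^2$.

\paragraph{Previous results.}
Itoh and Tanaka \cite{IT} proved both Lipschitz statements for smooth Riemannian manifolds. Li and Nirenberg \cite{LN} proved the one for $\tc$ for Finsler metrics and Hamilton--Jacobi equations with $C^{2,1}$ boundary, and showed that $C^{2,\alpha}$ with $\alpha<1$ is not enough. Castelpietra and Rifford \cite[Theorems 1.4, 1.5, 1.10]{CR} proved all of Theorem~\ref{main} except the semiconcavity of $\tc$. Riemannian versions appear in \cite[Appendix B]{FGR}. Angulo Ardoy and Guijarro \cite{AG} gave another proof of the Lipschitz statements for smooth data, using special coordinates at conjugate points. Metsch \cite{Me} recently adapted the method of \cite{IT} to spacetimes.

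Semiconcavity of $\tc$ was left open in \cite[\S5.2]{CR}, even on smooth compact Riemannian manifolds. It is known away from conjugate cut points (see \cite{CR,Me}), and on surfaces under a convexity assumption on the tangent focal cut loci \cite{FRV}. For hypersurfaces of Euclidean space, $1/\tc$ is the supremum of an explicit two-point function. Its semiconvexity was proved away from focal points by Brendle \cite{Br}, and everywhere in \cite[Lemma 3.1]{dC}, using the extension to the diagonal from \cite{ALM}.

\paragraph{What is new.}
We give a shorter and more elementary proof, under the same hypotheses as \cite{CR}.
\begin{itemize}
\item For $\tj$, the proof in \cite{CR} follows a curve of Lagrangian subspaces in two charts and establishes its transversality and monotonicity. We replace this by the single function \eqref{Fconj} and the classical one-sided Riccati bound.
\item For $\tc$, the proof in \cite{CR} uses the theorem on $\tj$, the inequality $\tc\le\tj$, the classification of cut points, the continuity of $\tc$, and a symplectic cancellation between nearby rays. We need none of these as input. We compare a ray with a competitor and \emph{move both by the same amount}. The required estimate is then read off from the identity \eqref{key}.
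\item That estimate also controls second derivatives, so it gives the semiconcavity of $\tc$. To my knowledge this is new for general Hamiltonians and for general Riemannian manifolds.
\end{itemize}
The strategy of uniform upper barriers and the test function \eqref{Ffar} come from \cite{CR}. The function \eqref{Fnear}, once normalized, is an analogue of the Euclidean two-point function just mentioned. Besides basic ODE theory, we quote only the textbook facts (A)--(C) of Section~\ref{cut}. Section~\ref{riem}, which is not needed for Theorem~\ref{main}, recovers the Riemannian applications of \cite{CR}.

\section{Rays and barriers}

We work in $C^{k,1}$ charts of $S$, so that $z=(x,t)\in\R^{n-1}\times\R$. The symbol $D$ is the derivative in $z$, and a dot is $\partial_t$. The letters $c,C$ denote positive constants that are uniform on the compact sets under consideration.

By convexity, $p_0\cdot H_p(x,p_0)\ge-H(x,0)>0$. Hence $p_0$ is $C^{k-1,1}$, rays enter $\Omega$ transversally, and $Dy(x,0)$ is invertible. The Hamiltonian vector field is $C^{k-1,1}$, so both $\Phi$ and $\dot\Phi$ are locally $C^{k-1,1}$. Thus, on compact sets, the entries of $\Phi$ and $D\Phi$ are bounded in the norm
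\[
\|f\|=\|f\|_{C^{k-2,1}}+\|\dot f\|_{C^{0,1}},\qquad\text{which satisfies}\quad \|fg\|\le C\|f\|\,\|g\|.
\]
Since $H\circ\Phi=0$, the action of a ray is $a(x,t)=\int_0^tp\cdot\dot y\,ds$. It satisfies the classical identity
\begin{equation}\label{da}
da=p\cdot dy.
\end{equation}
Indeed, the $t$-component is clear. The function $\partial_{x_i}a-p\cdot\partial_{x_i}y$ vanishes at $t=0$, and its $t$-derivative is $\partial_{x_i}p\cdot\dot y-\dot p\cdot\partial_{x_i}y=\partial_{x_i}(H\circ\Phi)=0$.

Let $B\subset\R^{n-1}$ be an open ball and let $\tau:B\to(0,\infty]$ be any function. An \emph{$(r,M)$-barrier for $\tau$ at $z$} is a function $f$ on the ball of radius $r$ about $z$ such that
\[
f(z)\le0,\qquad \dot f(z)=-1,\qquad \|f\|\le M,\qquad
f(x',t')\ge0\ \text{ whenever }x'\in B,\ t'<\tau(x').
\]

\begin{lemma}\label{barrier}
Fix $T,r,M>0$. Suppose that for each $x\in B$ with $\tau(x)<T$ there are $(r,M)$-barriers for $\tau$ at points $(x,t_j)$ with $t_j\to\tau(x)$; the sequence may be constant. Then $\theta=\min(\tau,T)$ is Lipschitz on $B$, and it is semiconcave if $k=3$.
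\end{lemma}

\begin{proof}
Let $f$ be a barrier at $(x,t)$. Below, $0<|\xi|<\delta$, where $\delta$ is small and depends only on $r$ and $M$, and all arguments of $\tau$ lie in $B$. We have
\[
f(x+\xi,t+s)\le M|\xi|-s+Ms^2.
\]
This is negative for $s=2M|\xi|$, so $\tau(x+\xi)\le t+2M|\xi|$. If $k=3$, then with $b=\nabla_xf(x,t)$ we also have
\[
f(x+\xi,t+s)\le b\cdot\xi-s+M(|\xi|^2+s^2).
\]
Take $s=b\cdot\xi+N|\xi|^2$ with $N=2M+4M^3$. Then $|s|\le2M|\xi|$ and the right side is negative, so $\tau(x+\xi)\le t+b\cdot\xi+N|\xi|^2$. Add this to the same bound for $-\xi$. Letting $t=t_j\to\tau(x)$, we obtain
\[
\theta(x+\xi)\le\theta(x)+2M|\xi|\qquad\text{and, if $k=3$,}\qquad
\theta(x+\xi)+\theta(x-\xi)\le2\theta(x)+2N|\xi|^2.
\]
Both inequalities are trivial when $\theta(x)=T$, so they hold for every $x\in B$, with the same $\delta$. The first shows that $\theta$ is Lipschitz. The second shows that the continuous function $\theta-N|x|^2$ is locally midpoint concave, hence concave.
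\end{proof}

\section{Proof of Theorem \ref{main} for the conjugate time}\label{conj}

Suppose that $\tj(\bar x)<T$ and that the ray from $\bar x$ exists on $[0,T]$. Choose a ball $B$ about $\bar x$ and $r>0$ such that $\Phi$ is defined on the closed $r$-neighbourhood of $\overline B\times[0,T]$, and $\tj>r$ on $B$. The $n\times n$ matrices $Y=Dy$ and $P=Dp$ solve the linear system
\[
\dot Y=H_{pq}Y+H_{pp}P,\qquad \dot P=-H_{qq}Y-H_{qp}P.
\]
Since $Y(x,0)$ is invertible, $|Yw|+|Pw|\ge c$ on that neighbourhood for all unit vectors $w$.

For $0\le t<\tj(x)$, the matrix $U=PY^{-1}$ is symmetric, because by \eqref{da} it is the Hessian of the locally defined function $a\circ y^{-1}$. For every unit vector $e$,
\[
e\cdot\dot Ue=-e\cdot(H_{qq}+H_{qp}U+UH_{pq}+UH_{pp}U)e\le C+C|Ue|-c|Ue|^2\le C'.
\]
Also $U$ is bounded at $t=0$. Hence there is a constant $\lambda$ such that $U\le\lambda I$ whenever $x\in B$ and $0\le t<\min(\tj(x),T+r)$.

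Now let $z=(x,\tj(x))$ with $x\in B$ and $\tj(x)<T$. Fix a unit vector $w\in\ker Y(z)$ and, on the ball of radius $r$ about $z$, put
\begin{equation}\label{Fconj}
F=\lambda|Yw|^2-Yw\cdot Pw.
\end{equation}
Before the conjugate time, $F=Yw\cdot(\lambda I-U)Yw\ge0$. Moreover $\|F\|\le C$, and $Y(z)w=0$ gives
\[
F(z)=0,\qquad \dot F(z)=-H_{pp}Pw\cdot Pw\le-c.
\]
So $F/|\dot F(z)|$ is a barrier for $\tj$ at $z$, with constants independent of $x$. By Lemma~\ref{barrier}, $\min(\tj,T)$ is Lipschitz on $B$, and semiconcave if $k=3$. Being continuous, it equals $\tj$ near $\bar x$. \qed

\section{Proof of Theorem \ref{main} for the cut time}\label{cut}

For $q\in\Omega$, let $D^*u(q)$ be the set of limits of $du(q_j)$, where $q_j\to q$ and $q_j\notin\Sigma$. We use the following standard facts about the continuous function \eqref{u}; see \cite{CS,Li,Ri}. They are also the background of \cite{CR}.
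\begin{itemize}
\item[(A)] The function $u$ is locally semiconcave in $\Omega$, and $H(q,\eta)=0$ for $\eta\in D^*u(q)$. By semiconcavity, $D^*u$ has nonempty values and a closed, locally bounded graph, and $D^*u(q)$ is a singleton exactly when $q\notin\Sigma$. Moreover, on each compact subset of $\Omega$ there is $\lambda$ such that
\begin{equation}\label{sc}
u(q')\le u(q)+\eta\cdot(q'-q)+\lambda|q'-q|^2\qquad(\eta\in D^*u(q)).
\end{equation}
\item[(B)] A curve that attains the infimum \eqref{u} at a point of $\Omega$ is a ray (the Euler--Lagrange and transversality conditions). All rays are minimizing for a short time, uniformly on $S$ (the method of characteristics).
\item[(C)] Let $\eta\in D^*u(q)$, and follow the Hamiltonian trajectory backward from $(q,\eta)$. As long as it stays in $\Omega$, its action equals the increment of $u$ along it. In particular, if it reaches $S$, the resulting arc is a minimizer, and hence a ray.
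\end{itemize}

We always have $u\circ y\le a$. Let $m(x)$ be the last time at which equality holds along the ray from $x$, with $m(x)=\infty$ if equality never fails. (If $\Omega$ is bounded, $m$ is finite, since $u$ is bounded and $L\ge c$ over $\overline\Omega$.) Initial arcs of minimizers are minimizers. So $u\circ y=a>0$ at positive times up to $m(x)$, and that part of the ray lies in $\Omega$. We first prove the regularity of $m$, and then check that $m=\tc$.

\subsection*{Set-up}

By (B), $m>t_0$ on $S$ for every small enough $t_0>0$. Fix such a $t_0$, a point $\bar x\in S$, and any $T>t_0$ with $y(\bar x,(0,T])\subset\Omega$. If $m(\bar x)<\infty$, we can take $T>m(\bar x)$. By transversality there is a ball $B$ about $\bar x$ with $y(\overline B\times(0,T])\subset\Omega$. Let $K=\overline B\times[t_0,T]$. Choose $r>0$ so that on the closed $2r$-neighbourhood $K'$ of $K$ the map $\Phi$ is defined, $t>0$, and $y\in\Omega$. We make two observations.

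First, every ray, minimizing or not, gives an upper bound like \eqref{sc}. After increasing $\lambda$,
\begin{equation}\label{bend}
u(y(\zeta))\le a(\zeta')+p(\zeta')\cdot\Delta+\lambda|\Delta|^2,\qquad
\Delta=y(\zeta)-y(\zeta'),\quad \zeta,\zeta'\in K'.
\end{equation}
To see this, write $\zeta'=(x',t')$ and expand the action of the curve $s\mapsto y(x',s)+(s/t')\Delta$, $0\le s\le t'$, by Taylor's formula. Along the ray, $L_v=p$ and $L_q=\dot p$. So the linear term is $\int_0^{t'}\frac{d}{ds}\big(p\cdot\frac{s}{t'}\Delta\big)\,ds=p(\zeta')\cdot\Delta$, and the remainder is at most $C|\Delta|^2$.

Second, for a point $\omega$ of phase space near $\Phi(K)$, follow its trajectory backward until it first meets $S$. Let $G(\omega)$ be the pair consisting of the meeting point and the elapsed time. By transversality $G$ is well defined and $C^1$ near $\Phi(K)$, and $G\circ\Phi$ is the identity on $K$. Together with (C), this gives $\rho>0$ with the following property. If $z\in K$, $\eta\in D^*u(q)$ and $d=|(q,\eta)-\Phi(z)|\le\rho$, then $h=G(q,\eta)-z$ satisfies
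\begin{equation}\label{near}
\Phi(z+h)=(q,\eta),\qquad a(z+h)=u(q),\qquad |h|\le Cd\le r.
\end{equation}

\subsection*{The barrier}

\begin{lemma}\label{two}
There is $M$ such that $m$ has an $(r,M)$-barrier at every $z\in K$ for which $D^*u(y(z))\ne\{p(z)\}$.
\end{lemma}

\begin{proof}
Let $q=y(z)$, and choose $\eta\in D^*u(q)$ with $d=|\eta-p(z)|>0$. It suffices to find $F$ on the ball of radius $r$ about $z$ such that
\begin{equation}\label{want}
F\ge u\circ y-a\ \text{ with equality at }z,\qquad
\dot F(z)=(\eta-p(z))\cdot\dot y(z),\qquad \|F\|\le Cd^2.
\end{equation}
Indeed, $H(q,\eta)=H(q,p(z))=0$ and $\dot y(z)=H_p(q,p(z))$. Taylor's formula and $H_{pp}>0$ then give $\dot F(z)\le-cd^2$, so $F/|\dot F(z)|$ is the required barrier.

If $d>\rho$, we keep the competitor fixed:
\begin{equation}\label{Ffar}
F(\zeta)=u(q)+\eta\cdot(y(\zeta)-q)+\lambda|y(\zeta)-q|^2-a(\zeta).
\end{equation}
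Then \eqref{want} follows from \eqref{sc}, \eqref{da} and $\|F\|\le C\le C\rho^{-2}d^2$.

If $d\le\rho$, we take $h$ from \eqref{near} and let the competitor move with $\zeta$:
\begin{equation}\label{Fnear}
F(\zeta)=a(\zeta+h)+p(\zeta+h)\cdot\Delta(\zeta)+\lambda|\Delta(\zeta)|^2-a(\zeta),
\qquad \Delta(\zeta)=y(\zeta)-y(\zeta+h).
\end{equation}
Here $\Delta(z)=0$, so the first property in \eqref{want} follows from \eqref{bend} and \eqref{near}. The second holds because
\[
\dot F(z)=\eta\cdot\dot y(z+h)+\eta\cdot\big(\dot y(z)-\dot y(z+h)\big)-p(z)\cdot\dot y(z).
\]
For the third, integrate \eqref{da} along the segment from $\zeta$ to $\zeta+h$:
\begin{equation}\label{key}
F(\zeta)=\int_0^1\big[p(\zeta+sh)-p(\zeta+h)\big]\cdot Dy(\zeta+sh)h\;ds+\lambda|\Delta(\zeta)|^2.
\end{equation}
The factors that occur here are $Dy(\zeta+sh)h$ and
\[
p(\zeta+sh)-p(\zeta+h)=-\int_s^1Dp(\zeta+\sigma h)h\,d\sigma,\qquad
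\Delta(\zeta)=-\int_0^1Dy(\zeta+\sigma h)h\,d\sigma.
\]
Since $\|D\Phi\|\le C$ on $K'$, each of them has norm at most $C|h|$ as a function of $\zeta$. Therefore $\|F\|\le C|h|^2\le C'd^2$.
\end{proof}

Let $z=(x,t)$ with $x\in B$ and $m(x)<t\le T$. The ray is not minimizing up to time $t$, so $p(z)\notin D^*u(y(z))$ by (C). Lemma~\ref{two} gives a barrier at $z$. By Lemma~\ref{barrier},
\begin{equation}\label{m}
\min(m,T)\ \text{ is Lipschitz on $B$, and semiconcave if $k=3$.}
\end{equation}
Taking $T>m(\bar x)$ when $m(\bar x)<\infty$ proves the assertions of Theorem~\ref{main} for $m$.

\subsection*{The equality $m=\tc$}

This equality is classical, and it now follows quickly. Let $z=(x,t)$ with $0<t<m(x)$, and use the set-up with $\bar x=x$ and $t_0<t<T<m(x)$. A barrier at $z$ would be both negative and nonnegative at $(x,t+s)$ for small $s>0$. So Lemma~\ref{two} gives
\begin{equation}\label{single}
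D^*u(y(x,t))=\{p(x,t)\}\qquad\text{whenever }0<t<m(x).
\end{equation}
If $q$ is close to $y(z)$ and $\eta\in D^*u(q)$, then $(q,\eta)$ is close to $\Phi(z)$ by (A). By \eqref{near}, $q=y(x',t')$ with $(x',t')$ close to $z$. By \eqref{m}, $t'<m(x')$, and so $q\notin\Sigma$ by \eqref{single}. Thus $y(z)\notin\overline\Sigma$, which proves $\tc\ge m$.

Conversely, suppose that $m(x)<\infty$ and that $q=y(x,m(x))\notin\overline\Sigma$. By (A), $u$ is $C^1$ near $q$. Peano's theorem gives a solution of $\dot\gamma=H_p(\gamma,du(\gamma))$ starting at $q$. Along it $\frac{d}{ds}u(\gamma)=L(\gamma,\dot\gamma)$, because $H(\gamma,du(\gamma))=0$. Appending $\gamma$ to the ray therefore gives a minimizer from $x$ that lasts longer than $m(x)$. By (B) this minimizer is the ray from $x$, contradicting the definition of $m(x)$. Hence $\tc=m$, and Theorem~\ref{main} is proved. \qed

\section{Riemannian consequences}\label{riem}

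\begin{corollary}
On a smooth complete Riemannian manifold, the conjugate and cut times from a point $o$ are locally semiconcave, and in particular locally Lipschitz, on the open subsets of the unit tangent sphere where they are finite.
\end{corollary}

\begin{proof}
Let $S$ be a geodesic sphere of small radius $\varepsilon$ about $o$, let $\Omega$ be its exterior, and let $H=(|p|_g^2-1)/2$. Then $u=d_g(o,\cdot)-\varepsilon$ in $\Omega$, facts (A)--(C) hold, and the two times are $\varepsilon+\tj$ and $\varepsilon+m$.

Our computations take place in a thin neighbourhood of one geodesic segment. For Section~\ref{conj}, pull the metric back to $\R^n$ by an immersed tube around that segment. For Section~\ref{cut}, a slight extension of a minimizing segment is embedded, so it lies in one chart. We used \eqref{bend} only when $|\zeta-\zeta'|\le r$, so the comparison curves stay in that chart if $B$ and $r$ are small. Both proofs then apply unchanged.
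\end{proof}

The function \eqref{Fconj}, with $\lambda=0$, also gives a direct proof of the remaining application in \cite{CR}.

\begin{corollary}[{\cite[Theorem 4.3]{CR}}]
Let $g$ be a smooth metric on $\mathbb S^n$ that is sufficiently $C^4$-close to the round one. Then each nonfocal domain $A=\{tv:|v|=1,\ 0\le t\le\tj(v)\}\subset T_o\mathbb S^n$ is uniformly convex: for some $\kappa>0$,
\[
\operatorname{dist}\big(\mu V+(1-\mu)W,\partial A\big)\ge\kappa\mu(1-\mu)|V-W|^2
\qquad(V,W\in A,\ 0\le\mu\le1).
\]
\end{corollary}

\begin{proof}
Choose an orthonormal basis of $v^\perp$, locally smoothly in $v$, and transport it in parallel along the geodesic. Then $\tj(v)$ is the first positive time at which the matrix solution of the Jacobi equation $\ddot J+RJ=0$, $J(0)=0$, $\dot J(0)=I$, is singular. As $g$ tends to the round metric in $C^4$, the curvature matrix $R(v,t)$ tends to $I$ in $C^2$ for $0\le t\le2\pi$, uniformly in $o$. Hence $(J,\dot J)\to(I\sin t,I\cos t)$ in $C^2$, and $F_w=-Jw\cdot\dot Jw\to-\sin t\cos t$ in $C^2$, uniformly over unit vectors $w$. So for $g$ close enough, $F_w(v,\cdot)$ has exactly one zero $\tau_w(v)$ in $[7\pi/8,9\pi/8]$, and $\tau_w$ is uniformly $C^2$-close to the constant $\pi$.

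For such $g$ we also have $R>0$ and, by Rauch comparison, $\tj>7\pi/8$. The symmetric matrix $U=\dot JJ^{-1}$ is negative definite at $t=7\pi/8$ and satisfies $\dot U=-U^2-R<0$. Thus $F_w>0$ for $7\pi/8\le t<\tj(v)$. It follows that $\tj\le\tau_w$, with equality at $v$ if $w\in\ker J(v,\tj(v))$. That is, $\tj=\min_w\tau_w$.

Put $Q(V)=|V|^2/\tj(V/|V|)^2$ and $Q(0)=0$. Away from $0$, $Q$ is locally a maximum of $2$-homogeneous functions whose Hessians are close to $2\pi^{-2}I$. Therefore $Q-|V|^2/(2\pi^2)$ is convex on segments avoiding $0$, and by continuity on all segments. Since $A=\{Q\le1\}$, for $V,W\in A$ we get
\[
1-Q\big(\mu V+(1-\mu)W\big)\ge\frac{\mu(1-\mu)}{2\pi^2}\,|V-W|^2.
\]
The result follows because $Q$ is Lipschitz on $A$ and equals $1$ on $\partial A$.
\end{proof}

\end{document}
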